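\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{intropro}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\cc{{\mathbb K}}
\def\kb{{\bar k}}
\def\pp{{\mathbb P}}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\Osh{{\mathcal O}}
\def\R{{\mathcal R}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\Aut{\operatorname{Aut}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
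\def\id{\operatorname{id}}
\def\WDiv{\operatorname{WDiv}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{Cox rings of fibers: torsion and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover the Cox ring of the generic fiber of any dominant morphism $X\to Y$, with $X$ normal, from the Cox ring of $X$. This removes the remaining hypotheses from a theorem of Laface and Ugaglia. When the vertical classes have torsion their formula fails, and the multiplication has to be twisted. For fibrations in characteristic zero we then determine which part of the Cox ring of a very general fiber comes from $X$, and we decide when finite generation passes to that fiber: it always does if the monodromy on the rational class group is trivial, and every other monodromy representation occurs in a smooth counterexample. We also show that the fibers of isotrivial fibrations of Mori dream spaces are exactly the Galois covers of Mori dream spaces.
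\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal variety over a field $\cc$, with Cox ring
\[
 \R(X)=\bigoplus_{[D]\in\Cl(X)}\Gamma(X,\Osh_X(D)).
\]
Let $\pi\colon X\to Y$ be a dominant morphism, and let $X_\eta$ be its generic fiber, a variety over $k:=\cc(Y)$. A divisor is \emph{vertical} if none of its components dominates $Y$. The classes of such divisors form a subgroup $\Cl_\pi(X)\subseteq\Cl(X)$. Inverting in $\R(X)$ the non-zero homogeneous elements with vertical divisor gives a ring $\R_\pi(X)$. We call $\pi$ a \emph{fibration} if it is proper and $\pi_*\Osh_X=\Osh_Y$.

Laface and Ugaglia proved in~\cite[Theorem~1]{LU} that
\[
 \R_\pi(X)/\langle 1-u(w)\,:\,w\in\Cl_\pi(X)\rangle
\]
is a Cox ring of $X_\eta$, where $u\colon\Cl_\pi(X)\to\R_\pi(X)^*$ is a homomorphism with $u(w)$ homogeneous of degree $-w$. They assume that $\cc$ is algebraically closed of characteristic zero, that $\pi$ is a fibration between varieties with only constant units, that $\Cl(X)$ is finitely generated, and that $\Cl_\pi(X)$ is torsion free. If moreover $X_\eta$ has the same class group as the geometric generic fiber $X_{\bar\eta}$, they deduce a description of the Cox ring of a very general fiber as a graded ring, though not as a $\cc$-algebra. In that case finite generation passes from $X$ to the very general fiber~\cite[\S5]{LU}.

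Related results concern birational morphisms~\cite[Proposition~2.2]{HKL}, images of Mori dream spaces~\cite{Ok} and Mori dream morphisms~\cite{Oh}. Lee and Nagaoka~\cite{LN} recently studied the opposite direction, from the fibers to the family. They showed that a projective fibration whose very general fiber is a Mori dream space is a Mori dream morphism over an open subset of the base. Here we ask what remains of the results of~\cite{LU} once their hypotheses are dropped.

The first answer is that the formula above does not survive torsion. Set $B:=\Gamma(X_\eta,\Osh_{X_\eta})$, so that $B=k$ for a fibration, and let $U_\pi$ be the group of homogeneous units of $\R_\pi(X)$.

\begin{intropro}\label{main:propo}
We have $\R_\pi(X)_0=B$, and the degree gives an exact sequence
\[
 1\longrightarrow B^*\longrightarrow U_\pi\longrightarrow\Cl_\pi(X)\longrightarrow0 .
\]
This sequence splits, that is $u$ exists, if and only if $\Cl_\pi(X)$ is free. If $\pi$ is a fibration and $\Cl_\pi(X)$ is not free, then there is no homomorphism of $k$-algebras from $\R_\pi(X)$ to a Cox ring of $X_\eta$.
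\end{intropro}

The obstruction can be cancelled by changing the multiplication. Given a symmetric $2$-cocycle $c\colon\Cl(X)\times\Cl(X)\to B^*$, let $\R_\pi(X)^c$ be the graded $B$-module $\R_\pi(X)$ with the product $a*b=c(\deg a,\deg b)\,ab$.

\begin{introthm}\label{main:thm}
Let $\pi\colon X\to Y$ be a dominant morphism of varieties over an arbitrary field, with $X$ normal. There exist a cocycle $c$ as above and a homomorphism $u\colon\Cl_\pi(X)\to(\R_\pi(X)^c)^*$ with $u(w)$ homogeneous of degree $-w$. For every such pair the $\Cl(X_\eta)$-graded algebra
\[
 \R_\pi(X)^c/\langle 1-u(w)\,:\,w\in\Cl_\pi(X)\rangle
\]
is a Cox ring of $X_\eta$, and all Cox rings of $X_\eta$ arise in this way.
\end{introthm}

A suitable cocycle is read off from the sequence of Proposition~\ref{main:propo}. When $\Cl_\pi(X)$ is free one can take $c=1$, and this case contains~\cite[Theorem~1]{LU}.

For the remaining results, $\cc$ is algebraically closed, uncountable and of characteristic zero. Consider the subalgebra $A:=\bigoplus_{w\in\Cl_\pi(X)}\R(X)_w$. If $\hat x$ is a point of the relative spectrum $\hat X$ of the Cox sheaf of $X$, let $\mathfrak m_{\hat x}\subseteq A$ be the ideal of the elements vanishing at $\hat x$. For closed fibers neither localization nor twisting is needed.

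\begin{introthm}\label{thm:closed}
Let $\pi\colon X\to Y$ be a fibration with $\Cl(X)$ finitely generated and $\cc[X]^*=\cc^*$. For very general $y\in Y$, restriction of divisors induces an injection $\lambda_y\colon\Cl(X_\eta)\to\Cl(X_y)$, and for each $\hat x\in\hat X$ over a smooth point of $X_y$ there is an isomorphism of graded $\cc$-algebras
\[
 \R(X)/\mathfrak m_{\hat x}\R(X)\ \simeq\bigoplus_{w\in\Cl(X_\eta)}\R(X_y)_{\lambda_y(w)} .
\]
If $\R(X)$ is finitely generated, this isomorphism holds for all $y$ in a dense open subset of $Y$.
\end{introthm}

By a \emph{Mori dream space} we mean a normal projective variety whose class group and Cox ring are finitely generated. It is natural to hope that the very general fiber of a fibration of a Mori dream space is a Mori dream space as soon as its class group is finitely generated. This is false, already for a smooth rational threefold satisfying all the hypotheses of~\cite[Theorem~1]{LU} (Proposition~\ref{threefold}). In the isotrivial case we can say exactly which fibers occur.

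\begin{introthm}\label{thm:iso}
For a normal projective variety $F$ the following are equivalent:
\begin{enumerate}
\item there is a fibration $X\to Y$, with $X$ a Mori dream space, whose very general fiber is isomorphic to $F$;
\item there is a finite group $G\subseteq\Aut(F)$ such that $F/G$ is a Mori dream space.
\end{enumerate}
\end{introthm}

If $\Cl(X_{\bar\eta})$ is finitely generated, then $\Gal(\kb/k)$ acts on $W:=\Cl(X_{\bar\eta})_\qq$ through a finite group $G\subseteq\GL(W)$. In this case we say that $\pi$ \emph{has monodromy} $(G,W)$. If $X$ is projective and the fibers have positive dimension, an ample class shows that $W^G\neq0$. Our last theorem settles the question of finite generation for every such pair.

\begin{introthm}\label{thm:mon}
Let $W$ be a finite dimensional $\qq$-vector space and let $G\subseteq\GL(W)$ be a finite group with $W^G\neq0$.
\begin{enumerate}
\item If $G$ is trivial, then for every fibration of a Mori dream space with monodromy $(G,W)$ the very general fiber is a Mori dream space.
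\item If $G$ is not trivial, then there is a smooth fibration between smooth Mori dream spaces, with monodromy $(G,W)$, none of whose closed fibers is a Mori dream space.
\end{enumerate}
\end{introthm}

Part (i) is a mild extension of~\cite[Remark~5.4]{LU}. Part (ii) shows that no weaker condition on the monodromy is sufficient.

Section~\ref{sec:pre} sets up Cox rings in the generality we need. Proposition~\ref{main:propo} and Theorem~\ref{main:thm} are proved in Sections~\ref{sec:propo} and~\ref{sec:prf}, and Theorems~\ref{thm:closed}, \ref{thm:iso} and~\ref{thm:mon} in Sections~\ref{sec:closed}, \ref{sec:iso} and~\ref{sec:mon}. The threefold example is in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

A variety is an integral separated scheme of finite type over a field. In this section $Z$ is a normal variety over a field $\kappa$.

\subsection{Cox rings over arbitrary fields}

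We describe a Cox ring through its homogeneous fractions and their divisors. This is a variant for Weil divisors of the Cox rings of type $\lambda$ of Derenthal and Pieropan~\cite{DP}.

\begin{definition}
Let $\lambda\colon M\to\Cl(Z)$ be a homomorphism of abelian groups. A \emph{Cox datum of type $\lambda$} consists of:
\begin{enumerate}
\item a commutative $M$-graded algebra $Q$ with $Q_0=\kappa(Z)$, such that each $Q_m$ contains a unit; thus the non-zero homogeneous elements form a group $Q^{\rm h}$;
\item a homomorphism $\div\colon Q^{\rm h}\to\WDiv(Z)$ which extends the usual one on $\kappa(Z)^*$ and satisfies $[\div(q)]=\lambda(\deg q)$.
\end{enumerate}
The associated \emph{Cox ring of type $\lambda$} is the subring $R\subseteq Q$ spanned by the $q\in Q^{\rm h}$ with $\div(q)\geq0$. Imposing this condition only on an open subset defines the \emph{Cox sheaf}. If no type is mentioned, $\lambda$ is the identity of $\Cl(Z)$.
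\end{definition}

Every divisor $D$ of class $\lambda(m)$ equals $\div(q)$ for some $q\in Q_m$, and then $R_m=\Gamma(Z,\Osh_Z(D))\cdot q$.

\begin{lemma}\label{reduce}
Let $Q$ be a Cox datum of type $\lambda\colon M\to\Cl(Z)$ with Cox ring $R$. Let $N\subseteq\ker\lambda$ be a subgroup and let $u\colon N\to R^*$ be a homomorphism with $u(n)\in R_{-n}$. Then $R/\langle1-u(n):n\in N\rangle$ is a Cox ring of type $M/N\to\Cl(Z)$, and each $R_m$ maps bijectively onto its component of degree $m+N$.
\end{lemma}

\begin{proof}
Let $M_1\subseteq M$ be any set of representatives of $M/N$. As modules over the group ring $\zz[N]$, acting through $u$, we have
\[
 Q=\bigoplus_{m\in M_1}Q_m\otimes_\zz\zz[N],\qquad R=\bigoplus_{m\in M_1}R_m\otimes_\zz\zz[N].
\]
So the quotients $\bar Q$ and $\bar R$ by the elements $1-u(n)$ are identified with $\bigoplus_{M_1}Q_m$ and $\bigoplus_{M_1}R_m$. Both $u(n)$ and its inverse have effective divisor, hence $\div(u(n))=0$. Therefore $\div$ descends to $\bar Q^{\rm h}$, and $\bar Q$ is a Cox datum with Cox ring $\bar R$.
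\end{proof}

\begin{construction}\label{con:cox}
Let $K\subseteq\WDiv(Z)$ be a subgroup mapping onto $\Cl(Z)$, with kernel $K^0$. Both groups are free, being subgroups of a free abelian group. The algebra $\bigoplus_{D\in K}\kappa(Z)t^D$, with $\div(ft^D)=\div(f)+D$, is a Cox datum of type $K\to\Cl(Z)$. Choose a homomorphism $\chi\colon K^0\to\kappa(Z)^*$ with $\div\circ\chi=\id$. By Lemma~\ref{reduce},
\[
 \Big(\bigoplus_{D\in K}\Gamma(Z,\Osh_Z(D))\,t^D\Big)\Big/\langle1-\chi(E)t^{-E}\,:\,E\in K^0\rangle
\]
is a Cox ring of $Z$. This is the construction of~\cite[\S1.4.2]{ADHL} and~\cite[\S1]{LU}, without finiteness conditions. It yields all Cox rings in our sense. Indeed, given a Cox datum $Q$, choose a homomorphism $\sigma\colon K\to Q^{\rm h}$ with $\div\circ\sigma=\id$, put $\chi=\sigma|_{K^0}$ and send $t^D$ to $\sigma(D)$.
\end{construction}

Write $O^*:=\Gamma(Z,\Osh_Z)^*$. A \emph{cocycle} on $M$ will be a symmetric map $c\colon M\times M\to O^*$ such that
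\[
 c(m,0)=1,\qquad c(m,m')\,c(m+m',m'')=c(m,m'+m'')\,c(m',m'').
\]
Cocycles modulo coboundaries form the group $\Ext^1_\zz(M,O^*)$. If $Q$ is a Cox datum with Cox ring $R$, the product $a*b=c(\deg a,\deg b)\,ab$ and the same map $\div$ define a Cox datum $Q^c$ of the same type, with Cox ring $R^c$. This is the algebraic counterpart of twisting a torsor under a quasitorus (see~\cite{CS,DP}).

\begin{lemma}\label{compare}
Let $p\colon M\to M'$ be a homomorphism, and let $Q$ and $Q'$ be Cox data of types $\lambda\circ p$ and $\lambda\colon M'\to\Cl(Z)$. There exist a cocycle $c$ on $M$ and a homomorphism of $\kappa(Z)$-algebras $\psi\colon Q^c\to Q'$ which preserves divisors and maps each $Q_m$ bijectively onto $Q'_{p(m)}$. If $M$ is free or $O^*$ is divisible, one can take $c=1$.
\end{lemma}

\begin{proof}
For each $m\in M$ choose non-zero $q_m\in Q_m$ and $q'_m\in Q'_{p(m)}$ with the same divisor, taking $q_0=q'_0=1$. Let $\psi$ be the $\kappa(Z)$-linear map sending $q_m$ to $q'_m$. The rational function
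\[
 c(m,m'):=\psi(q_m)\psi(q_{m'})/\psi(q_mq_{m'})
\]
has zero divisor, so it lies in $O^*$. It is a cocycle because $Q$ and $Q'$ are commutative and associative, and by definition $\psi(a*b)=\psi(a)\psi(b)$. Rescaling the $q'_m$ by elements of $O^*$ changes $c$ by an arbitrary coboundary. This gives the last claim, since in those two cases $\Ext^1_\zz(M,O^*)=0$.
\end{proof}

In particular a complete normal variety over an algebraically closed field has, up to isomorphism, only one Cox ring of each type.

\subsection{Finite generation}

For a tuple $\mathbf D=(D_1,\dots,D_r)$ of Weil divisors set
\[
 R(Z;\mathbf D):=\bigoplus_{a\in\zz^r}\Gamma(Z,\Osh_Z(a_1D_1+\dots+a_rD_r))\,t^a\ \subseteq\ \kappa(Z)(t_1,\dots,t_r).
\]
The next lemma is well known over closed fields (compare~\cite{Ok}). We need it over function fields too.

\begin{lemma}\label{fg}
The following hold.
\begin{enumerate}
\item Let $R$ be a Cox ring of type $\lambda\colon M\to\Cl(Z)$, with $M$ finitely generated. Whether $R$ is a finitely generated $\kappa$-algebra depends only on the subspace $\lambda(M)_\qq\subseteq\Cl(Z)_\qq$, and this property passes to smaller subspaces.
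\item If $q\colon Z'\to Z$ is a finite surjective morphism of normal varieties, then $R(Z;\mathbf D)$ is finitely generated if and only if $R(Z';q^*\mathbf D)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following consequence of the Artin--Tate lemma and of the finiteness of integral closure. If $R_1\subseteq R_2$ is an integral extension of $\kappa$-algebras inside a finitely generated field extension of $\kappa$, then $R_1$ is finitely generated if and only if $R_2$ is.

We prove (i). Suppose that in Lemma~\ref{compare} the map $p$ is onto and its source is free of finite rank. Then the second Cox ring is a quotient of the first. Conversely, the first is generated by lifts of homogeneous generators of the second, together with the preimages of $1$ in the degrees $\pm n$, where $n$ runs through a basis of $\ker p$. Apply this to a surjection $\zz^r\to M$ and to its composition with $M\to\lambda(M)$. It follows that finite generation depends only on the subgroup $\lambda(M)$, so we may take $R=R(Z;\mathbf D)$. A subgroup of $\lambda(M)$ gives a Veronese subalgebra of $R$, which is finitely generated if $R$ is~\cite[Proposition~1.1.2.4]{ADHL}. If the subgroup has finite index, then $R$ is integral over this subalgebra and the converse holds as well. Finally, two finitely generated subgroups with the same rational span have finite index in their sum.

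For (ii) it suffices to show that $R(Z';q^*\mathbf D)$ is integral over $R(Z;\mathbf D)$. Let $g\in\Gamma(Z',\Osh_{Z'}(q^*D))$ have minimal polynomial $T^d+b_1T^{d-1}+\dots+b_d$ over $\kappa(Z)$. If $z$ is a local equation of $D$ along a prime divisor $P$, then $zg$ is integral over $\Osh_{Z,P}$, so $z^ib_i\in\Osh_{Z,P}$. Hence $b_i\in\Gamma(Z,\Osh_Z(iD))$, as required.
\end{proof}

\begin{remark}\label{rem:cl}
Let $Z$ be projective and let $\kappa$ be algebraically closed, uncountable and of characteristic zero. The group $\Cl(Z)$ is the quotient of the Picard group of a resolution $\tilde Z$ by a finitely generated subgroup, and a non-zero abelian variety over $\kappa$ has infinite rank. So $\Cl(Z)$ is finitely generated if and only if $\Pic^0(\tilde Z)=0$, if and only if $\dim\Cl(Z)_\qq<\infty$. In that case $\Cl(Z)$ does not change under algebraically closed extensions of $\kappa$. If $\dim\Cl(Z)_\qq=1$, then $Z$ is a Mori dream space, by Lemma~\ref{fg}(i) applied to an ample divisor. We will also use that $\Cl(Z/G)_\qq=\Cl(Z)_\qq^G$ for a finite group $G\subseteq\Aut(Z)$.
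\end{remark}

\section{Proof of Proposition~\ref{main:propo}}\label{sec:propo}

In this section and the next one, $\cc$ is any field and $\pi\colon X\to Y$ is a dominant morphism with $X$ normal. We fix a Cox datum $(Q,\div)$ of $X$, with Cox ring $\R(X)$.

The local rings of $X_\eta$ are those of $X$ at the points over $\eta$. Hence $X_\eta$ is a normal $k$-variety with function field $\cc(X)$, and its prime divisors correspond to the non-vertical prime divisors of $X$. Forgetting the vertical components gives a surjection $\imath^*\colon\WDiv(X)\to\WDiv(X_\eta)$ compatible with divisors of rational functions. As in~\cite[Proposition~2.1]{LU}, we get an exact sequence
\[
 0\longrightarrow\Cl_\pi(X)\longrightarrow\Cl(X)\xrightarrow{\ \imath^*\ }\Cl(X_\eta)\longrightarrow0 .
\]

\begin{lemma}\label{local}
The pair $(Q,\imath^*\circ\div)$ is a Cox datum of $X_\eta$ of type $\imath^*\colon\Cl(X)\to\Cl(X_\eta)$. Its Cox ring is $\R_\pi(X)$.
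\end{lemma}

\begin{proof}
The first claim follows from the definition. The ring $\R_\pi(X)$ is a graded subring of $Q$, and its non-zero homogeneous elements $q$ satisfy $\imath^*\div(q)\geq0$. Conversely, let $q\in Q^{\rm h}$ satisfy this inequality. There is an effective vertical divisor $E$ with $\div(q)+E\geq0$. Choose $s\in Q^{\rm h}$ with $\div(s)=E$. Then $s$ and $qs$ lie in $\R(X)$, and $q=qs/s\in\R_\pi(X)$.
\end{proof}

\begin{remark}
If $\pi$ is proper, then an effective principal divisor on $X_\eta$ is zero, so an effective divisor on $X$ with class in $\Cl_\pi(X)$ is vertical. Thus our $\R_\pi(X)$ agrees with the ring of~\cite{LU}, where all non-zero homogeneous elements with degree in $\Cl_\pi(X)$ are inverted.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{main:propo}]
By Lemma~\ref{local} we have $\R_\pi(X)_0=B$, and $U_\pi$ consists of the $q\in Q^{\rm h}$ with vertical divisor. Every vertical divisor is the divisor of an element of $Q^{\rm h}$, so the sequence is exact. It splits if $\Cl_\pi(X)$ is free. Conversely, if $\sigma$ is a splitting, then $[\div(\sigma(w))]=w$. So $\div\circ\sigma$ embeds $\Cl_\pi(X)$ in the free abelian group $\WDiv(X)$, and $\Cl_\pi(X)$ is free.

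Now let $\pi$ be a fibration and let $R$ be a Cox ring of $X_\eta$. If $a\in R_w$ and $b\in R_{-w}$ are non-zero, then $ab\in k^*$, so $\div(a)=0$ and $w=0$. Therefore the projection $R\to R_0=k$ is a homomorphism of $k$-algebras. Composing it with a homomorphism of $k$-algebras $\R_\pi(X)\to R$ and restricting to $U_\pi$ gives a retraction $U_\pi\to k^*$. Then the sequence splits and $\Cl_\pi(X)$ is free.
\end{proof}

\section{Proof of Theorem~\ref{main:thm}}\label{sec:prf}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
We first construct $c$ and $u$. For each $w\in\Cl_\pi(X)$ choose $s_w\in U_\pi$ of degree $w$, with $s_0=1$. By Proposition~\ref{main:propo},
\[
 c_0(w,w'):=s_{w+w'}/(s_ws_{w'})
\]
is a cocycle on $\Cl_\pi(X)$ with values in $B^*$. The restriction map
\[
 \Ext^1_\zz(\Cl(X),B^*)\to\Ext^1_\zz(\Cl_\pi(X),B^*)
\]
is surjective because $\Ext^2_\zz$ vanishes, and every coboundary on $\Cl_\pi(X)$ extends to $\Cl(X)$. So $c_0$ extends to a cocycle $c$ on $\Cl(X)$. In $\R_\pi(X)^c$ we have $s_w*s_{w'}=s_{w+w'}$, and we can take $u(w):=s_{-w}$.

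Let now $(c,u)$ be any pair as in the statement. By Lemma~\ref{local}, the ring $\R_\pi(X)^c$ is a Cox ring of $X_\eta$ of type $\imath^*$. Lemma~\ref{reduce} with $N=\Cl_\pi(X)$ shows that its quotient by the elements $1-u(w)$ is a Cox ring of $X_\eta$.

Finally let $Q'$ be any Cox datum of $X_\eta$, with Cox ring $R'$. Apply Lemma~\ref{compare} on $X_\eta$, with $p=\imath^*$. We obtain a cocycle $c$ and a homomorphism $\psi\colon\R_\pi(X)^c\to R'$ which maps the component of degree $w$ bijectively onto $R'_{\imath^*(w)}$. For $w\in\Cl_\pi(X)$ let $u(w)$ be the unique element of degree $-w$ with $\psi(u(w))=1$. Uniqueness implies that $u$ is a homomorphism. The map $\psi$ factors through the quotient by the elements $1-u(w)$, and by Lemma~\ref{reduce} the induced map is bijective in each degree.
\end{proof}

\begin{corollary}\label{cor:gen}
If $\R(X)$ is generated over $\cc$ by $n$ homogeneous elements, then every Cox ring of $X_\eta$ is generated over $B$ by $n$ homogeneous elements.
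\end{corollary}

\begin{proof}
The surjection $\psi\colon\R_\pi(X)\to R'$ of the last proof is $B$-linear. On homogeneous elements it is multiplicative up to factors in $B^*$, and it maps $U_\pi$ into $B^*$. So the images of the generators generate $R'$ over $B$.
\end{proof}

\begin{remark}
The theorem also covers dominant rational maps from $X$ to a complete variety. The domain of such a map has complement of codimension at least two, so it has the same Cox rings as $X$.
\end{remark}

\begin{example}
Let $\cc=\mathbb C$ and let $X$ be the quotient of $\pp^1\times\pp^1$ by the involution $([s:t],[x:y])\mapsto([s:-t],[x:-y])$. Its Cox ring is $\cc[s,t,x,y]$, graded by $\zz^2\oplus\zz/2$, and the variables have degrees $(1,0,\bar0)$, $(1,0,\bar1)$, $(0,1,\bar0)$, $(0,1,\bar1)$. Take $\pi=[s^2:t^2]$ and put $\tau=t/s$. Then
\[
 k=\cc(\tau^2),\qquad\Cl_\pi(X)\simeq\zz\oplus\zz/2,\qquad\R_\pi(X)=\cc(\tau)[s^{\pm1},x,y].
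\]
Every non-zero quotient of $\R_\pi(X)$ contains the quadratic extension $\cc(\tau)$ of $k$. Let $c(w,w')=\tau^{-2}$ if the last coordinates of $w$ and $w'$ are both $\bar1$, and $c(w,w')=1$ otherwise. Then $\tau*\tau=1$, and $\R_\pi(X)^c/\langle1-s,1-\tau\rangle\simeq k[x,y]$ is the Cox ring of $X_\eta\simeq\pp^1_k$.
\end{example}

\section{Very general fibers}\label{sec:closed}

From now on $\cc$ is algebraically closed, uncountable and of characteristic zero. In this section $\pi\colon X\to Y$ is a fibration with $\Cl(X)$ finitely generated and $\cc[X]^*=\cc^*$. We write $\R$ for the Cox sheaf of $X$.

Choose a smooth affine dense open subset $V\subseteq Y$ with two properties: $X_V:=\pi^{-1}(V)$ is flat over $V$ with normal irreducible fibers, and $\Cl_\pi(X)$ is generated by classes of prime divisors disjoint from $X_V$. Let $X^\circ\subseteq X_V$ be the locus where $\pi$ is smooth. It is a smooth variety, and for a closed point $y\in V$ it meets $X_y$ in the smooth locus $X_y^\circ$. Restricting line bundles from $X^\circ$ to $X_y^\circ$ gives a map $\Cl(X)\to\Cl(X_y)$ which kills $\Cl_\pi(X)$. It therefore induces
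\[
 \lambda_y\colon\Cl(X_\eta)\to\Cl(X_y).
\]
Part (ii) of the next lemma is~\cite[Lemma~2.1]{Vi}. We recall the argument in order to keep track of $\lambda_y$.

\begin{lemma}\label{vial}
The following hold.
\begin{enumerate}
\item The map $\Cl(X_\eta)\to\Cl(X_{\bar\eta})$ is injective, and it identifies $\Cl(X_\eta)_\qq$ with the $\Gal(\kb/k)$-invariant part of $\Cl(X_{\bar\eta})_\qq$.
\item Fix a countable subfield $\cc_0\subseteq\cc$. For very general $y$ there is a $\cc_0$-isomorphism $\cc\to\kb$ along which $X_y$ pulls back to $X_{\bar\eta}$, in such a way that $\lambda_y$ becomes the map in \textup{(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
A divisor $D$ on a complete normal variety is principal if and only if both $D$ and $-D$ have non-zero sections. This condition is insensitive to field extensions, which gives the injectivity. A divisor on $X_{\bar\eta}$ is defined over a finite Galois extension of $k$, and the sum of its conjugates comes from $X_\eta$. This proves (i).

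For (ii), enlarge $\cc_0$ to a countable algebraically closed field over which $\pi$, $V$ and divisors generating $\Cl(X)$ are defined. Let $\pi_0\colon X_0\to Y_0$ be the resulting model. A very general point $y$ maps to the generic point of $Y_0$. Then $\cc$ and $\kb$ are algebraically closed extensions of the countable field $\cc_0(Y_0)$ with the same uncountable cardinality, so they are isomorphic over it. Both $X_y$ and $X_{\bar\eta}$, together with the restrictions of the chosen divisors, are obtained from the generic fiber of $\pi_0$ by these two extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The injectivity of $\lambda_y$ for very general $y$ follows from Lemma~\ref{vial}. The right hand side of the claimed isomorphism is a Cox ring of $X_y$ of type $\lambda_y$. By Lemma~\ref{compare} it is enough to prove the same for the left hand side.

Let $y\in V$. On $X^\circ$ each $\R_w$ is a line bundle, locally generated by a unit of $\R$. Hence the stalk of $\R|_{X_y^\circ}:=\R\otimes\Osh_{X_y^\circ}$ at the generic point of $X_y$ is a Cox datum of type $\Cl(X)\to\Cl(X_y)$, where $\div$ is the divisor of a rational section. Its Cox ring is
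\[
 R^y:=\Gamma(X_y^\circ,\R|_{X_y^\circ}).
\]
Put $A^y:=\bigoplus_{w\in\Cl_\pi(X)}R^y_w$. For $w\in\Cl_\pi(X)$ the sheaf $\R_w$ is trivial on $X_V$, so $R^y_w$ is spanned by a nowhere vanishing section. Let $u(w)\in R^y_{-w}$ be the section with value $1$ at $\hat x$. Then $u$ is a homomorphism, and the elements $1-u(w)$ span the kernel of the evaluation $A^y\to\cc$ at $\hat x$. By Lemma~\ref{reduce}, the ring $R^y\otimes_{A^y}\cc$ is a Cox ring of type $\lambda_y$.

Let $f\in A$ be a homogeneous element whose divisor is the sum of the prime divisors disjoint from $X_V$. Then $\R(X)_f=\Gamma(X_V,\R)$, and restriction gives a homomorphism
\[
 \rho_y\colon\R(X)_f\otimes_{\cc[V]}\cc(y)\to R^y ,
\]
where $\cc(y)$ is the residue field of $y$. Since $\Gamma(X_V,\Osh_X)=\cc[V]$, the map $\rho_y$ identifies $A_f\otimes_{\cc[V]}\cc(y)$ with $A^y$. Moreover $f(\hat x)\neq0$. So whenever $\rho_y$ is bijective we get
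\[
 \R(X)/\mathfrak m_{\hat x}\R(X)=\R(X)_f\otimes_{A_f}\cc\simeq R^y\otimes_{A^y}\cc .
\]
It remains to show that $\rho_y$ is bijective for the points $y$ in the statement.

Fix $w\in\Cl(X)$. The sheaf $\R_w$ is reflexive, so on each member of a finite affine cover of $X_V$ there is an exact sequence $0\to\R_w\to\Osh^a\to\Osh^b$. Over a dense open subset $V_w\subseteq V$ the cokernels of the maps $\Osh^a\to\Osh^b$ are flat. Then $\R_w$ is flat over $V_w$, and the sequences remain exact on the fibers. Thus for $y\in V_w$ the sheaf $\R_w|_{X_y}$ is reflexive, and $\Gamma(X_y,\R_w|_{X_y})=R^y_w$. After shrinking $V_w$, cohomology and base change shows that $\rho_y$ is bijective in degree $w$ for all $y\in V_w$. As $\Cl(X)$ is countable, $\rho_y$ is bijective for very general $y$.

Suppose finally that $\R(X)$ is finitely generated. We use the following facts from~\cite[\S\S1.5.1, 1.6.1, 1.6.3]{ADHL}: $\Spec\R(X)$ is a normal variety; it contains $\hat X$ as an open subset with complement of codimension at least two; and closed subsets of codimension at least two in $X$ have preimages of codimension at least two in $\hat X$. Consequently the preimage $\hat X^\circ$ of $X^\circ$ is open in $\Spec\R(X)_f$, with complement of codimension at least two. Since the characteristic is zero, a general fiber of $\Spec\R(X)_f\to V$ is normal and of pure dimension, and it meets this complement in codimension at least two. Its coordinate ring is therefore the ring of functions on the fiber of $\hat X^\circ$, which is $R^y$. So $\rho_y$ is bijective for general $y$.
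\end{proof}

\begin{corollary}\label{cor:triv}
Assume that $\R(X)$ and $\Cl(X_{\bar\eta})$ are finitely generated, and that $\Gal(\kb/k)$ acts trivially on $\Cl(X_{\bar\eta})_\qq$. Then a very general fiber has finitely generated class group and Cox ring.
\end{corollary}

\begin{proof}
By Lemma~\ref{vial} the group $\Cl(X_y)$ is finitely generated, and the image of $\lambda_y$ spans $\Cl(X_y)_\qq$. The Cox ring of type $\lambda_y$ is a quotient of $\R(X)$ by Theorem~\ref{thm:closed}. Now apply Lemma~\ref{fg}(i).
\end{proof}

\section{Isotrivial fibrations}\label{sec:iso}

\begin{construction}\label{con:iso}
Let $F$ be a normal projective variety and let $G\subseteq\Aut(F)$ be a finite group. By the Godeaux--Serre construction~\cite[\S20]{Se}, there is a smooth three-dimensional complete intersection $Y'$ in a projective space on which $G$ acts freely. By the Lefschetz theorem, $\Pic(Y')=\zz$ and $H^1(Y',\Osh_{Y'})=0$. Using the diagonal action, define
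\[
 \pi\colon X:=(F\times Y')/G\longrightarrow Y:=Y'/G .
\]
After the \'etale base change $Y'\to Y$ this becomes the projection $F\times Y'\to Y'$. So $\pi$ is a fibration with smooth base, and all its closed fibers are isomorphic to $F$. If $F$ is smooth, then so are $\pi$ and $X$. The group $\Gal(\kb/k)$ acts on the classes in $\Cl(X_{\bar\eta})$ coming from $F$ through its quotient $\Gal(\cc(Y')/k)=G$. Hence, if $\Cl(F)$ is finitely generated, Remark~\ref{rem:cl} shows that the monodromy of $\pi$ is the image of $G$ in $\GL(\Cl(F)_\qq)$.
\end{construction}

\begin{proposition}\label{prop:iso}
If $F/G$ is a Mori dream space, then so are $X$ and $Y$.
\end{proposition}

\begin{proof}
For $Y$ this follows from Remark~\ref{rem:cl}. Since $H^1(Y',\Osh_{Y'})=0$, we have $\Cl(F\times Y')=\Cl(F)\oplus\Pic(Y')$, by~\cite[Exercise~III.12.6]{Ha} applied to the smooth locus of $F$. Taking invariants gives
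\[
 \Cl(X)_\qq=\Cl(F/G)_\qq\oplus\Cl(Y)_\qq ,
\]
where both summands are pulled back along the finite surjection $X\to F/G\times Y$. In particular $\Cl(X)$ is finitely generated. Let $\mathbf D$ be a tuple of divisors generating $\Cl(F/G)$ and let $H$ be ample on $Y$. The ring
\[
 R(F/G\times Y;\mathbf D,H)=R(F/G;\mathbf D)\otimes_\cc R(Y;H)
\]
is finitely generated, and we conclude by the two parts of Lemma~\ref{fg}.
\end{proof}

For the converse we use a theorem of Chernousov, Gille and Reichstein~\cite[Theorem~1.1(a)]{CGR}: a linear algebraic group $H$ over $\cc$, not necessarily connected, has a finite subgroup $G$ such that $H^1(k,G)\to H^1(k,H)$ is surjective for every field $k\supseteq\cc$.

\begin{lemma}\label{forms}
Let $F$ be a projective variety over $\cc$, let $k\supseteq\cc$ be a field, and let $Z$ be a projective $k$-variety with $Z_{\kb}\simeq F_{\kb}$. Then there are a finite group $G\subseteq\Aut(F)$ and a finite surjective $k$-morphism $Z\to(F/G)_k$.
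\end{lemma}

\begin{proof}
The scheme $\operatorname{Isom}_k(F_k,Z)$ is a torsor under the group scheme $\Aut(F)$, which is locally of finite type. Let $E$ be one of its connected components. Then $E_{\kb}$ has finitely many components. Every geometric component of $\Aut(F)$ contains a $\cc$-point, and translation by such a point either preserves $E$ or moves it off itself. So the stabilizer $H$ of $E$ is a finite union of components of $\Aut(F)$, and $E$ is an $H$-torsor over $k$.

We next reduce $E$ to an affine subgroup. By Chevalley's theorem, the quotient of $H$ by a normal affine subgroup is an extension of a finite group $\Phi$ by an abelian variety $J$. The class of this extension in $H^2(\Phi,J(\cc))$ is killed by $|\Phi|$. Dividing further by the $|\Phi|$-torsion of $J$, we get a surjection $p\colon H\to J\rtimes\Phi$ with affine kernel. The torsor induced by $E$ is given by a Galois cocycle $(a_\gamma,\phi_\gamma)$. Here $\phi$ is a homomorphism to $\Phi$, and $a$ is a cocycle with values in $J(\kb)$ for the action twisted by $\phi$. Galois cohomology in positive degree is torsion, so $na$ is a coboundary for some $n>0$. Replace $p$ by its composition with the map $(a,\phi)\mapsto(na,\phi)$, which is surjective with finite kernel. Then the induced torsor reduces to $\Phi$, and hence $E$ reduces to the affine group $p^{-1}(\Phi)$.

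By the theorem quoted above, $E$ reduces further to a torsor $E'$ under a finite group $G\subseteq\Aut(F)$. Then $Z\simeq(E'\times_kF_k)/G$, and the second projection induces the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Proposition~\ref{prop:iso} shows that (ii) implies (i). Assume (i). Applying Lemma~\ref{vial}(ii) with a field $\cc_0$ over which $F$ is defined, we get $X_{\bar\eta}\simeq F_{\kb}$. Lemma~\ref{forms} gives a finite group $G$ and a finite surjection $q\colon X_\eta\to(F/G)_k$. The maps
\[
 \Cl(F/G)_\qq\to\Cl((F/G)_k)_\qq\xrightarrow{\ q^*\ }\Cl(X_\eta)_\qq
\]
are injective: the first by the argument of Lemma~\ref{vial}(i), the second because $q_*q^*$ is multiplication by $\deg q$. So $\Cl(F/G)$ is finitely generated by Remark~\ref{rem:cl}. Let $\mathbf D$ be a tuple of divisors generating it. By Corollary~\ref{cor:gen} and Lemma~\ref{fg}(i), the $k$-algebra $R(X_\eta;q^*\mathbf D_k)$ is finitely generated. By Lemma~\ref{fg}(ii) so is
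\[
 R((F/G)_k;\mathbf D_k)=R(F/G;\mathbf D)\otimes_\cc k .
\]
Hence $R(F/G;\mathbf D)$ is finitely generated over $\cc$, and $F/G$ is a Mori dream space.
\end{proof}

\section{Proof of Theorem~\ref{thm:mon}}\label{sec:mon}

The main step is the construction of the fiber.

\begin{proposition}\label{fiber}
Let $G\subseteq\GL(W)$ be a non-trivial finite group with $\dim W^G=1$. There is a smooth complex projective threefold $F$ with a free action of $G$, such that $\Pic(F)$ is equivariantly isomorphic to a lattice spanning $W$, and $F$ carries a nef line bundle which is not semiample.
\end{proposition}

We obtain $F$ as a complete intersection in a torus quotient, in the manner of Godeaux and Serre. Semiampleness will fail, as in Zariski's classical example, because of a non-torsion line bundle of degree zero on an elliptic curve. The weights are chosen so that the translates of this curve do not destroy nefness.

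\begin{construction}\label{con:tor}
Write $W=\qq\oplus W_0$ with $W_0^G=0$, so that $G$ acts faithfully on $W_0$. Choose a $G$-stable lattice $M_0$ spanning $W_0$, with a $G$-invariant positive definite integral form $\langle\,,\rangle$. Set $M:=\zz\oplus M_0$ and let $\varrho$ be its rank. Let $\Omega_1\subseteq M_0$ be a finite $G$-stable generating set containing $0$. Choose $m_*\in M_0$ with trivial stabilizer and longer than all vectors of $\Omega_1$, and put $\Omega:=\Omega_1\cup Gm_*$. Define a linear form on $M$ by
\[
 \delta(a,m):=a\langle m_*,m_*\rangle-\langle m,m_*\rangle .
\]
Since $2\delta(1,m)=|m_*|^2-|m|^2+|m-m_*|^2$, we have
\begin{equation}\label{delta}
 \delta(1,m_*)=0,\qquad\delta(1,m)>0\quad\text{for }m\in\Omega\setminus\{m_*\}.
\end{equation}

Fix an integer $d\geq\varrho+4$ with $d\geq3\delta(1,m)$ for all $m\in\Omega$. Let $U$ be the space of tuples $x=(x_m)_{m\in\Omega}$ with $x_m\in\mathbb C^d$. The torus $T:=\Hom(M,\mathbb C^*)$ acts on $x_m$ through the character $(1,m)$. The group $G$ acts by $(gx)_{gm}=x_m$ and normalizes the action of $T$. So $G$ acts on the normal projective variety
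\[
 Z:=\Proj\bigoplus_{a\geq0}\mathbb C[U]_{(a,0)},
\]
which is the GIT quotient of $U$ for the character $(1,0)$.

Let $U^\circ\subseteq U$ be the open set where $x_m\neq0$ for all $m\in\Omega_1$. The weights $(1,m)$ with $m\in\Omega_1$ generate $M$, and their sum is $(|\Omega_1|,0)$ because $W_0^G=0$. Hence $(1,0)$ is interior to the cone they span, and the points of $U^\circ$ are stable with trivial stabilizer. So $Z^\circ:=U^\circ/T$ is a smooth $G$-stable open subset of $Z$, and $n:=\dim Z=\dim U-\varrho$.

Each $w\in M$ defines a line bundle $\Osh(w)$ on $Z^\circ$, compatibly with the action of $G$, and the coordinates of $x_m$ are sections of $\Osh(1,m)$. As $U\setminus U^\circ$ has codimension $d\geq2$, the space $U^\circ$ is $2$-connected. Therefore $Z^\circ$ is simply connected, and $w\mapsto c_1(\Osh(w))$ is an isomorphism $M\to H^2(Z^\circ,\zz)$. Finally, let $\Delta\subseteq Z^\circ$ be the locus $x_{m_*}=0$.
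\end{construction}

\begin{lemma}\label{curve}
There is an elliptic curve $C\subseteq\Delta$ such that $C\cap g\Delta=\emptyset$ for all $g\neq1$, and $\Osh(1,m_*)|_C$ is a non-torsion line bundle of degree zero.
\end{lemma}

\begin{proof}
Take an elliptic curve $C$, a point $p\in C$ and a non-torsion $\tau\in\Pic^0(C)$. Consider the homomorphism
\[
 \varphi\colon M\to\Pic(C),\qquad\varphi(a,m):=\Osh_C(3\delta(a,m)p)\otimes\tau^{\otimes a}.
\]
For $m\in\Omega\setminus\{m_*\}$ the bundle $\varphi(1,m)$ is very ample by~\eqref{delta}, and its space of sections has dimension at most $d$. Let $x_m$ be a $d$-tuple spanning this space, and put $x_{m_*}=0$. These sections define an equivariant map to $U^\circ$ from the $T$-torsor over $C$ given by $\varphi$. We get a morphism $C\to Z^\circ$ under which $\Osh(w)$ pulls back to $\varphi(w)$. It is an embedding, because its composition with $[x_0]\colon Z^\circ\to\pp^{d-1}$ is one.

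By construction $C\subseteq\Delta$ and $\varphi(1,m_*)=\tau$. If $g\neq1$, then $gm_*\neq m_*$, so the tuple $x_{gm_*}$ vanishes nowhere on $C$. This means that $C\cap g\Delta=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fiber}]
Let $\Sigma\subseteq Z$ be the union of $Z\setminus Z^\circ$, the translates $g\Delta$, and the fixed loci of the non-trivial elements of $G$. It is closed and $G$-stable. We claim that $\dim\Sigma\leq n-4$. Indeed $Z\setminus Z^\circ$ is the image of the semistable points of $U\setminus U^\circ$, so its dimension is at most $\dim U-d\leq n-4$. Each $g\Delta$ has codimension $d$. At a point of $Z^\circ$ fixed by $g\neq1$ the vectors $x_{m_*}$ and $x_{gm_*}$ are linearly dependent, which is a condition of codimension $d-1\geq4$. This proves the claim.

By Lemma~\ref{curve} the curves $gC$ are pairwise disjoint. So the quotient map $q\colon Z\to Z/G$ is \'etale along them, as well as outside $\Sigma$. It maps $C$ isomorphically onto a curve $C'$ in the smooth locus of $Z/G$. Choose an ample line bundle $\mathcal A$ on $Z/G$ such that $\mathcal I_{C'}\otimes\mathcal A$ is globally generated and $q^*\mathcal A$ is very ample. Let $F'$ be the zero scheme of $n-3$ general sections of $\mathcal I_{C'}\otimes\mathcal A$.

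Outside $C'$ this linear system has no base points. Hence $F'$ misses $q(\Sigma)\setminus C'$, and by Bertini's theorem $F'\setminus C'$ is smooth of dimension three. Along $C'$, the differentials of the sections are $n-3$ general elements of a space of sections generating $(\mathcal I_{C'}/\mathcal I_{C'}^2)\otimes\mathcal A$, a bundle of rank $n-1$. At a given point their linear dependence is a condition of codimension three, so they are independent at every point of the curve. It follows that $F:=q^{-1}(F')$ is smooth of pure dimension three, and that
\begin{equation}\label{meet}
 F\cap\Sigma=\bigcup_{g\in G}gC .
\end{equation}
In particular $F\subseteq Z^\circ$ and $G$ acts freely on $F$.

We now compute $\Pic(F)$. In the embedding given by $q^*\mathcal A$, the variety $F$ is a transversal linear section of $Z$ contained in $Z^\circ$. The linear subspaces of codimension $n-3$ giving such a section form a Zariski open subset of a Grassmannian, over which the sections form a smooth proper family. By Ehresmann's theorem, $F$ is isotopic in $Z^\circ$ to a general section. The Lefschetz theorem for smooth quasi-projective varieties~\cite[Part~II, \S1.2]{GM} states that the pair formed by $Z^\circ$ and a general linear section of dimension $e$ is $e$-connected. So $(Z^\circ,F)$ is $3$-connected. Thus $F$ is connected and simply connected, and the composition
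\[
 M\longrightarrow\Pic(F)\xrightarrow{\ c_1\ }H^2(F,\zz)
\]
is an isomorphism. Since $H^1(F,\Osh_F)=0$, the map $c_1$ is injective. Hence $M\to\Pic(F)$ is an isomorphism of $G$-modules.

Finally let $L:=\Osh(1,m_*)|_F$. The coordinates of $x_{m_*}$ are sections of $L$ with common zero set $F\cap\Delta$. By~\eqref{meet} and Lemma~\ref{curve} this set is $C$. So $L$ has non-negative degree on every irreducible curve other than $C$, and degree zero on $C$. Thus $L$ is nef. It is not semiample, because no positive power of $L|_C=\tau$ has a non-zero section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Part (i) is Corollary~\ref{cor:triv}. For (ii), write $W=W_1\oplus\qq^s$, where $\dim W_1^G=1$ and $G$ acts trivially on $\qq^s$. Let $F_1$ be the threefold given by Proposition~\ref{fiber} for $W_1$. Together with the action of $G$, it is defined over a countable algebraically closed subfield of $\mathbb C$, and such a field embeds in $\cc$. Extensions of algebraically closed fields do not affect its Picard group, since $H^1(F_1,\Osh_{F_1})=0$, nor do they affect nefness or semiampleness. So we may take $F_1$ over $\cc$.

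Put $F:=F_1\times(\pp^1)^s$, with $G$ acting on the first factor. Then $\Cl(F)_\qq\simeq W$. The quotient $F_1/G$ is a Mori dream space by Remark~\ref{rem:cl}, hence so is $F/G=F_1/G\times(\pp^1)^s$. By Construction~\ref{con:iso} and Proposition~\ref{prop:iso}, there is a smooth fibration between smooth Mori dream spaces with monodromy $(G,W)$ and all closed fibers isomorphic to $F$. On a smooth Mori dream space every nef line bundle is semiample~\cite[Definition~1.10 and Proposition~2.9]{HK}. The pullback of $L$ to $F$ is nef and not semiample, so $F$ is not a Mori dream space.
\end{proof}

\section{A blowing-up of $\pp^2\times\pp^1$}\label{sec:ex}

If $\dim X\leq2$, a very general fiber with finitely generated class group is a point, $\pp^1$ or $X$ itself. So the following counterexample has the least possible dimension. It also shows that the extra hypothesis on class groups in~\cite[Corollary~5.2]{LU} cannot be omitted.

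\begin{construction}
Let $f,g_0,g_1\in\cc[x_0,x_1,x_2]$ be general cubic forms. Let $s,t$ be coordinates on $\pp^1$ and put $g:=sg_0+tg_1$. The curve $C=\{f=g=0\}\subseteq\pp^2\times\pp^1$ is smooth, being the graph of a morphism of degree nine from the cubic $\{f=0\}$ to $\pp^1$. Let $X$ be the blowing-up of $\pp^2\times\pp^1$ along $C$, and let $\pi\colon X\to\pp^1$ be the projection.
\end{construction}

\begin{proposition}\label{threefold}
The smooth rational threefold $X$ is a Mori dream space, with
\[
 \R(X)\simeq\cc[x_0,x_1,x_2,s,t,e,v_1,v_2]/\langle ev_1-f,\ ev_2-g\rangle ,
\]
and $\Cl_\pi(X)\simeq\zz$. A general fiber of $\pi$ is a smooth rational surface whose Cox ring is not finitely generated.
\end{proposition}

\begin{proof}
Let $P:=\cc[x_0,x_1,x_2,s,t]$ and $I:=\langle f,g\rangle$. The Cox ring of the blowing-up is the saturated Rees algebra $\bigoplus_{j\in\zz}(I^j)^{\rm sat}e^{-j}$ (see~\cite{HKL}). Here $I^j=P$ for $j\leq0$, and the saturation is taken with respect to $\langle x_0,x_1,x_2\rangle\cap\langle s,t\rangle$. Since $f,g$ is a regular sequence, for $j>0$ all associated primes of $I^j$ have height two. The only prime of height two containing the irrelevant ideal is $\langle s,t\rangle$, and it does not contain $f$. So each $I^j$ is saturated, and $\R(X)=P[e,f/e,g/e]$. This ring has the stated presentation, again because $f,g$ is a regular sequence.

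No plane $\pp^2\times\{y\}$ contains $C$, so every fiber of $\pi$ is a prime divisor. Hence $\Cl_\pi(X)$ is freely generated by the class of a fiber. A general fiber is the blowing-up of $\pp^2$ at the nine distinct base points of a pencil of cubics with only irreducible members. By the Shioda--Tate formula this elliptic surface has Mordell--Weil rank eight. Its infinitely many sections are $(-1)$-curves, so its effective cone is not finitely generated, and neither is its Cox ring.
\end{proof}

In this example $A=\cc[s,t]$, and the quotient in Theorem~\ref{thm:closed} is obtained by giving general values to $s$ and $t$. It is the part of the Cox ring of the fiber graded by the subgroup generated by the class of a line and the sum of the nine exceptional curves.

\end{document}
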